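\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\SA}{\text{\sc SA}}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\First}{\text{\sc First}}
\newcommand{\Est}{\text{\sc Estimate}}
\newcommand{\Settle}{\text{\sc Settle}}
\newcommand{\Probe}{\text{\sc Probe}}
\newcommand{\Cut}{\text{\sc Cut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\title{A Polylogarithmic Lasserre Upper Bound for the\\ Min-Sum Single Machine Scheduling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known constant-gap relaxations of the scheduling problem $1||\sum f_j$ rely on \emph{Knapsack-Cover} inequalities, and their integrality gap lies between $2$ and $4$. Kurpisz, Lepp\"anen and Mastrolilli asked whether the Lasserre hierarchy can replace these inequalities and give a better approximation. They showed that on the natural formulation its gap is unbounded even at level $\Omega(\sqrt n)$.

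We show that the answer is positive for a different starting formulation of polynomial size. For every fixed $\eps>0$, polylogarithmically many levels reduce its integrality gap to $1+\eps$, already in the weaker Sherali-Adams hierarchy. The numbers in the input are arbitrary, and one relaxation serves all nonnegative job weights. Hence the polyhedron of job cost vectors has a $(1+\eps)$-approximate linear extended formulation of quasi-polynomial size. The same holds for the covering version of unsplittable flow on a path. The proof uses a locally decodable code to make fingerprinting and sampling valid inside the hierarchy.
\end{abstract}

\section{Introduction}

In the \textsc{Min-sum single machine} scheduling problem, $1||\sum f_j$, one machine has to process $n$ jobs. Job $j$ needs $p_j$ units of time and costs $f_j(C_j)$ if it finishes at time $C_j$, where $f_j$ is nonnegative and nondecreasing. The total cost is to be minimized. Special cases include weighted tardiness, \textsc{Min-number of tardy jobs}, \textsc{Min-knapsack}, and the covering version of unsplittable flow on a path (\textsc{UFP-cover}).

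Bansal and Pruhs~\cite{BP} gave a $16$-approximation, which Cheung, Mestre, Shmoys and Verschae~\cite{CMSV} improved to $4+\eps$. For quasi-polynomially bounded input numbers, quasi-polynomial time approximation schemes are known for \textsc{UFP-cover}~\cite{HMW} and for $1||\sum f_j$~\cite{AHMVW}. These schemes group the jobs by cost and guess parts of an optimal solution. They do not provide a relaxation of the underlying polyhedron
\[
\mathcal P=\operatorname{conv}\{(f_1(C_1),\dots,f_n(C_n)) : C \text{ is a schedule}\}+\mathbb R^n_{\ge0}.
\]
A relaxation of $\mathcal P$ must work for all objectives $\sum_j w_jf_j$ with $w\ge0$ at once. Without this requirement one could simply run an approximation algorithm and record its lower bound as a single inequality.

The known good relaxations use the exponentially many \emph{Knapsack-Cover} (KC) inequalities~\cite{CFLP}. Their gap is at most $4$~\cite{CMSV}, and it is $2$ already for \textsc{Min-knapsack}. Bazzi, Fiorini, Huang and Svensson~\cite{BFHS} showed that an LP of quasi-polynomial size implies these inequalities approximately. To our knowledge, no weight-independent linear or semidefinite relaxation of subexponential size has been shown to have gap below $4$, even for \textsc{UFP-cover}.

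Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM} asked whether the Lasserre hierarchy, applied to a starting LP of polynomial size, can replace the KC inequalities and do better. For the natural LP they proved that the gap is unbounded at level $\Omega(\sqrt n)$. This holds even for \textsc{Min-number of tardy jobs}, with the objective imposed as a constraint.

Here we show that this obstacle is specific to the natural LP. For every fixed $\eps>0$ we construct a starting LP of polynomial size, independent of the weights, on which polylogarithmically many Sherali-Adams or Lasserre levels have gap $1+\eps$ (Theorem~\ref{thm:main}). In particular, an explicit LP of quasi-polynomial size projects onto a polyhedron $\mathcal Q$ with
\[
\mathcal P\subseteq\mathcal Q\subseteq\tfrac1{1+\eps}\,\mathcal P .
\]
All numbers are encoded in binary, so the theorem covers the instances of~\cite{KLM}, whose processing times are exponentially large. For \textsc{UFP-cover} the number of levels is also polynomial in $1/\eps$ (Corollary~\ref{cor:ufp}). We do not obtain a constant number of levels, and we leave open whether $\mathcal Q$ can have polynomial size.

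The proof has two parts. First, we add variables that hold Reed-Muller encodings of parts of the solution (Section~\ref{sec:sketch}). By conditioning on a few of them we can find the first place where the solution differs from any given vector, and we can estimate sums over all such places. These findings survive all later conditioning. Second, we use these operations in a recursive rounding (Section~\ref{sec:round}). For the jobs that cross a given time, either their values become integral, or a cheap random set of extensions creates enough slack to absorb the rounding errors. A separator argument shows that only polylogarithmically many size classes have to be treated at each step.

\section{The Hierarchies}\label{sec:hier}

\paragraph{Related work.}
The hierarchies are due to Sherali and Adams~\cite{SA} and Lasserre~\cite{Las}, and are compared in~\cite{Lau}. For \textsc{Min-knapsack}, small relaxations with gap $1+\eps$ that depend on the objective are known~\cite{BM,KMN}. Auxiliary variables have been used to strengthen relaxations of covering problems in~\cite{BZ,Mas,FHW}; see~\cite{EFRW} for recent results on packing. The work closest to ours is~\cite{BFHS}, which uses monotone circuits to find an item on which a feasible solution differs from an infeasible one. In scheduling, recursive conditioning on separate time intervals appears in~\cite{LR}, and a change of the starting LP overcomes a Lasserre lower bound for makespan in~\cite{VVW}.

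We borrow several ideas. Creating slack by buying extra items, and cutting cost functions into parts of bounded cost ratio, come from the approximation algorithms~\cite{HMW,AHMVW,ARW}. Binary search with fingerprints~\cite{KN}, low-degree extensions and their decoding along lines~\cite{BFLS,Yek}, sampling at geometric rates~\cite{FM,AMS}, and symmetrization~\cite{VC} are classical. Our task is to make them work for pseudo-distributions.

\paragraph{Notation and the formal definition.}
Let $K$ be a system of linear inequalities $g\ge0$ in $0/1$ variables, including the bounds $0\le v\le1$. A \emph{literal} is $v$ or $1-v$, and products are reduced by $v^2=v$.

\begin{definition}
$\SA_r(K)$ is the set of linear functionals $\pE$ on multilinear polynomials of degree at most $r+1$ such that $\pE[1]=1$ and $\pE[\chi g]\ge0$ for every constraint $g\ge 0$ of $K$ and every product $\chi$ of at most $r$ literals.
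\end{definition}

This is an LP of size $|K|^{O(r)}$. Since $\chi=\chi^2$, every solution of level $r$ of the Lasserre hierarchy, as defined in~\cite{KLM}, gives an element of $\SA_r(K)$. It therefore suffices to treat $\SA_r(K)$.

A \emph{query} to a variable $v$ returns $1$ with probability $\pE[v]$ and $0$ otherwise. It replaces $\pE$ by $\pE[\chi\,\cdot\,]/\pE[\chi]$, where $\chi$ is the observed literal, and uses up one level. The current functional is the \emph{state}. A \emph{procedure} is a randomized decision tree of queries, which may depend on the initial state. For fixed coins, the probability of a leaf is the initial value of the product of its literals. This has three consequences.
\begin{itemize}
\item[(P1)] The value of a polynomial in the current state is a martingale.
\item[(P2)] If several procedures do not use each other's answers, the joint law of their answers does not depend on their order, or on other queries made in between.
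\item[(P3)] If all variables of a constraint are queried, the answers satisfy it.
\end{itemize}
A Boolean gate with at most two inputs is encoded by a new variable and one inequality excluding each wrong row of its truth table. By (P3), a gate is never observed to be wrong.

\paragraph{The covering problem.}
An instance of \textsc{Chain cover} has positions $1,\dots,m$ with integer demands $D_t$, and a set of items. Item $i$ has a positive integer size $p_i$ and \emph{contains} the positions of an interval $[a_i,b_i]$. Its \emph{class} is $\lfloor\log p_i\rfloor$, where logarithms are binary. The items are partitioned into \emph{chains}. A chain consists of at most $B$ items of equal size, each starting right after its predecessor ends. We write $[s_i,e_i]$ for the union of the intervals in the chain of $i$. A set $X$ of items is \emph{feasible} if it meets every chain in a prefix and, for every $t$, its items containing $t$ have total size at least $D_t$. The case $B=1$ is \textsc{UFP-cover}. Item $i$ has a variable $x_i$, and $\bar x_i$ denotes its value in the current state. We identify sets with their indicator vectors.

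Fix an accuracy $0<\eta\le1/2$. Let $N$ be an integer that is at least the encoding length, at least $B/\eta$, and larger than a suitable absolute constant. \emph{Few} means $(B\eta^{-1}\log N)^{O(1)}$, and \emph{negligible} means $N^{-\omega(1)}$. All our procedures, including those used only in proofs, make few queries. We take $r$ to be few, but large enough for all of them.

\begin{definition}
A procedure \emph{locks} a property of the state, which may depend on its outcome, if for every initial state and every continuation by few further queries (possibly none), the property holds at the end except with negligible probability.
\end{definition}

The probability is taken over both the procedure and the continuation. We use the parameters
\[
\tau=2^{-\log^3N},\quad \delta=2^{-\log^2N},\quad
\lambda=\frac\eta\Lambda,\quad \zeta=\frac{\eta^2\lambda}{10^5B\Lambda},\quad M=\lceil\zeta^{-2}\log^2N\rceil,
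\]
where $\Lambda=\Theta(\log^5N)$ is fixed in Lemma~\ref{lem:lists}. Then $1/\zeta$ and $M$ are few, $\zeta\ge N^{-4}$, and $\lambda M\ge384B$.

\section{Sketching Inside the Hierarchy}\label{sec:sketch}

In this section we define the auxiliary variables and build three procedures from them.

Order the items by each of the five numbers $p_i,a_i,b_i,s_i,e_i$, breaking ties in a fixed way. A \emph{box} is the intersection of five intervals, one from each order. A \emph{list} is a disjoint union of few boxes, arranged increasingly or decreasingly in one of the orders. Every interval of a list is a list.

Identify the items with distinct elements of the field of order $2^{\lceil6\log N\rceil}$. For $0\le b\le\lceil6\log N\rceil$, a \emph{sample of rate} $\rho=2^{-b}$ is the set of items $i$ for which the first $b$ bits of $\alpha i+\beta$ vanish. For uniformly random field elements $\alpha,\beta$, the items belong to it pairwise independently with probability $\rho$.

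Let $h=\lceil\log N\rceil$ and $\ell=\lceil\log N/\log h\rceil$. Let $\F$ be a field of characteristic two with $4\ell h\le|\F|<8\ell h$, so that $|\F|^\ell=N^{O(1)}$. Fix $\Gamma\subseteq\F$ of size $h$, and identify the items also with distinct points of $\Gamma^\ell$. Let $\Phi_i$ be the Lagrange polynomial that is $1$ at $i$ and $0$ on the rest of $\Gamma^\ell$. Its degree is less than $\ell h$. For every box $Q$, sample $S$ and point $\xi\in\F^\ell$, each bit of
\begin{equation}\label{eq:forms}
\sum_{i\in Q\cap S}x_i\,\Phi_i(\xi)
\end{equation}
is an $\F_2$-linear form in $x$. There are $N^{O(1)}$ such forms. We compute each of them by a sequence of gates holding its partial sums, with the items in one common order. To query a form means to query its last gate. In this section $K$ is any system containing these gates.

\begin{lemma}\label{lem:linear}
With probability one, the answers to few queries to forms and item variables are their values at a common $0/1$ vector.
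\end{lemma}
\begin{proof}
Regard $x_i$ as a form whose partial sums are $0$ or $x_i$. By linear algebra, it suffices to show that if few forms sum to zero identically, then so do their answers. We show by induction on $k$ that their $k$-th partial sums, if queried, sum to zero. Query also the previous partial sums and the $k$-th item variable. This variable occurs in an even number of the forms, so the step follows from (P3) and (P2).
\end{proof}

Let $L=(i_1,i_2,\dots)$ be a list and $A$ an arbitrary $0/1$ \emph{reference} vector. We refer to the entries of $L$ by their indices. Let $d_k$ be the literal expressing $x_{i_k}\ne A_{i_k}$, and let $\Delta_J=\sum_{k\in J}d_k$.

\begin{lemma}\label{lem:first}
For every sample $S$ there is a procedure $\First(L,A,S)$ that makes few queries and returns either $f=\infty$ or an index $f$ in $S$ for which $d_f=1$ has been observed. For every initial state and every $k$ in $S$, if $d_k$ is queried afterwards then
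\[
\Pr[f>k\text{ and }d_k=1]\le\tau .
\]
It locks the property that $\pE[d_k]\le\delta$ for all $k<f$ in $S$.
\end{lemma}

We omit $S$ when it is the set of all items.

\begin{proof}
Let $G_\kappa(\xi)=\sum_{k\le\kappa,\,k\in S}d_k\Phi_{i_k}(\xi)$. Its value can be read from few forms. Draw $\lceil\log^3N\rceil$ independent uniform points $\xi_j$, and call $\kappa$ \emph{quiet} if all the values $G_\kappa(\xi_j)$ are zero. Thus $0$ is quiet. If $|L|$ is quiet, return $\infty$. Otherwise find by binary search an index $f$ such that $f-1$ is quiet and $f$ is not, and query $d_f$. By Lemma~\ref{lem:linear}, $f$ is in $S$ and $d_f=1$.

If $f>k$, then some $\kappa\ge k$ is quiet. Fix $\kappa\geq k$. Generate each $\xi_j$ by first drawing a uniform line through $i_k$. Then take $\xi_j=i_k$ with probability $|\F|^{-\ell}$, and a uniform other point of the line otherwise. Query $d_k$ and the values of $G_\kappa$ on all these lines. By (P2), the law of the answers depends on the lines but not on the points chosen on them. By Lemma~\ref{lem:linear}, the answers on each line form a polynomial of degree less than $\ell h$ whose value at $i_k$ is $d_k$. If $d_k=1$, each $\xi_j$ is therefore a root with probability at most $1/4$, independently. Summing over $\kappa$ gives the bound $N4^{-\log^3N}\le\tau$.

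After any continuation, (P1) gives $\E[\one_{f>k}\,\pE[d_k]]\le\tau$. The last claim follows from Markov's inequality.
\end{proof}

A \emph{statistic} on the prefix $[\kappa]=\{1,\dots,\kappa\}$ is a sum $Y=\sum_{k\le\kappa}\varphi_k$, where $\varphi_k$ is a function of the variables in the chain of $i_k$ and $|\varphi_k|\le d_k$. The next lemma estimates a statistic with an error proportional to the number of differences, however long the prefix is.

\begin{lemma}\label{lem:est}
There is a procedure $\Est(L,A)$ that makes few queries and has the following property. For every statistic $Y$ on a prefix $[\kappa]$, fixed before the call, its outcome determines a number $\hat Y$, and it locks
\[
|\pE[Y]-\hat Y|\le\zeta\,(1+\pE[\Delta_{[\kappa]}]).
\]
\end{lemma}
\begin{proof}
Put $\gamma=\zeta/16$ and $\Delta=\Delta_{[\kappa]}$, which is itself a statistic. A \emph{trial} at rate $\rho$ draws a sample $S$ of that rate, computes $f=\First(L,A,S)$, and queries the chain of $i_f$ if $f$ is finite. Its \emph{score} for $Y$ is $\varphi_f$ if $f\le\kappa$, and $0$ otherwise. Perform $q=\lceil16\gamma^{-4}\log^3N\rceil$ trials at every rate, and let $\mu_\rho(Y)$ be the average score. Take the largest $\rho$ with $\mu_\rho(\Delta)\le\gamma$ and set $\hat Y=\mu_\rho(Y)/\rho$. If there is no such rate, set $\hat Y=0$.

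\emph{Step 1: the averages persist.} After the continuation, repeat all trials with fresh coins, obtaining averages $\mu'_\rho$. By (P2), swapping any original trials with their repetitions preserves the joint law of the scores. Hoeffding's inequality for random swaps gives
\[
\Pr[\,|\mu_\rho(Y)-\mu'_\rho(Y)|>\gamma^2\,]\le2e^{-q\gamma^4/8}\le\tau^2 .
\]
By Markov's inequality, except with negligible probability the continuation ends in a state $\pE$ from which this event has probability at most $\tau$, for every rate and for both $Y$ and $\Delta$. Fix such an outcome. From now on $\E$ refers to fresh experiments started from $\pE$. The expected score of a fresh trial is within $\gamma^2+2\tau$ of the corresponding $\mu_\rho$.

For an interval $J$ of $L$, let $f_J$ be the output of $\First(J,A,S)$ on a fresh sample of rate $\rho$. Let $k\in J$, and let $\psi$ be a function of few variables with $0\le\psi\le d_k$. If $k\in S$ and $f_J\ne k$, then either $f_J>k$, or some $l<k$ in $J\cap S$ has $d_l=1$. Pairwise independence and Lemma~\ref{lem:first} give
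\begin{equation}\label{eq:bonf}
0\le\rho\,\pE[\psi]-\E[\psi\,\one_{f_J=k}]\le\rho^2\sum_{l\in J,\ l<k}\pE[\psi d_l]+\tau .
\end{equation}
In particular, the expected score for $\Delta$ is at most $\rho\,\pE[\Delta]\le\rho N$. So the smallest rate satisfies $\mu_\rho(\Delta)\le\gamma$. From now on let $\rho$ be the rate chosen by the procedure.

\emph{Step 2: a bound on the second moment.} Write $d_U=\prod_{k\in U}d_k$ and $\epsilon_j=(10N)^{j+1}\tau$. We claim that for every interval $J\subseteq[\kappa]$ with $|J|\le2^j$, and every $U$ with $|U|\le\lceil\log N\rceil+1-j$,
\begin{equation}\label{eq:boot}
\rho\,\pE[d_U\Delta_J]\le4\gamma\,\pE[d_U]+\epsilon_j .
\end{equation}
Run $\First$ on $J$ and on $L$ with the same sample. By Lemma~\ref{lem:first} and Step~1,
\[
\E[d_U\one_{f_J<\infty}]\le\E[d_U\one_{f\le\kappa}]+N\tau=\E[d_U\,\mu'_\rho(\Delta)]+N\tau\le2\gamma\,\pE[d_U]+2N\tau .
\]
Summing \eqref{eq:bonf} with $\psi=d_Ud_k$ over $k\in J$ now gives
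\[
\rho\,\pE[d_U\Delta_J]\le2\gamma\,\pE[d_U]+3N\tau+\rho^2\sum_{k,l\in J,\ l<k}\pE[d_Ud_kd_l].
\]
For $j=0$ the last term vanishes and the claim follows. For $j>0$, apply the induction hypothesis to both halves of $J$, with $U\cup\{k\}$ in place of $U$. This bounds the last term by $8\gamma\rho\,\pE[d_U\Delta_J]+2N\epsilon_{j-1}$. Since $8\gamma\le1/2$, rearranging proves \eqref{eq:boot}.

Take $J=[\kappa]$ and $U=\{k\}$, and sum over $k$. Since $\epsilon_{\lceil\log N\rceil}$ is negligible, we obtain $\rho^2\pE[\Delta^2]\le4\gamma\rho\,\pE[\Delta]+\gamma^2/2$.

\emph{Step 3: conclusion.} Apply \eqref{eq:bonf} with $J=L$ to the positive and negative parts of each $\varphi_k$. It shows that the expected score for $Y$ is within $\rho^2\pE[\Delta^2]+2N\tau$ of $\rho\,\pE[Y]$. Hence
\[
|\pE[Y]-\hat Y|\le4\gamma\,\pE[\Delta]+2\gamma^2/\rho .
\]
If $\rho=1$ we are done. Otherwise $\mu_{2\rho}(\Delta)>\gamma$, so $2\rho\,\pE[\Delta]\ge\gamma/2$, and the last term is at most $8\gamma\,\pE[\Delta]$.
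\end{proof}

The rounding will buy a sparse random set of \emph{marked} items to pay for estimation errors. A marked item creates slack only if the solution does not already use it. The next lemma shows that either enough marked items are unused, or there is no error to pay for.

\begin{lemma}\label{lem:settle}
There is a procedure $\Settle(L)$ that makes few queries in $\lceil\log^2N\rceil$ rounds. At the start of each round it marks every $i\in L$ independently with probability $\lambda\bar x_i$. It assigns to each prefix $P$ of $L$ a $0/1$ vector $A^P$ and declares $P$ either \emph{exact} or \emph{loose}. A loose prefix also gets a number $z\ge M$. The procedure locks the following.
\begin{itemize}
\item If $P$ is exact, then $|\bar x_i-A^P_i|\le\delta$ for all $i\in P$.
\item If $P$ is loose, then $\sum_{i\in P}|\bar x_i-A_i^P|\le z$ and $\sum_{i\in P\text{ marked}}(1-\bar x_i)\ge\lambda z/192$.
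\end{itemize}
\end{lemma}
\begin{proof}
Consider a round. Let $x^\circ$ be the values at its start, let $R$ be the set it marks, and let $A=\{i:x_i^\circ>1/2\}$. Call $\First(L,A)$, then call it on the part of $L$ after the returned index, and so on. Stop when $M$ differences have been found or $\infty$ is returned. Then call $\Est(L,A)$, and let $x'$ be the resulting values. None of these queries depends on $R$.

Let $P$ be a prefix that has not been declared yet. If it contains fewer than $M$ of the differences found, declare it exact, and obtain $A^P$ from $A$ by flipping these entries. Lemma~\ref{lem:first} locks the claim. Otherwise $z'=\sum_{i\in P}|x'_i-A_i|\ge M$. Declare $P$ loose, with $A^P=A$ and $z=2z'$, if
\begin{equation}\label{eq:succ}
\sum_{i\in P\cap R}(1-x'_i)\ge\lambda z'/48 .
\end{equation}
Both $\Delta_P$ and, up to an additive constant, $\sum_{i\in P\cap R}(1-x_i)$ are statistics. Apply Lemma~\ref{lem:est} at the end of the round and at the end of the continuation. The first statistic stays at most $2z'$, and the second changes by at most $\zeta(2+3z')\le\lambda z'/96$. This locks the claim.

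It remains to show that each round declares $P$ with probability at least $1/12$. Then only with negligible probability is a prefix left over, and it may be declared arbitrarily. Let $s=\sum_{i\in P\setminus A}x_i^\circ$. The sum $\sum_{i\in P\setminus A}x_i^\circ(1-x_i')$ lies in $[0,s]$ and has mean at least $s/2$ by (P1). So it is at least $s/4$ with probability at least $1/3$. Also $\sum_{i\in P\setminus A}x'_i\le6s$ with probability at least $5/6$. Both events hold with probability at least $1/6$, and then, since $x^\circ_i>1/2$ on $A$,
\[
\sum_{i\in P}x_i^\circ(1-x'_i)\ge\frac1{24}\sum_{i\in P}|x_i'-A_i| .
\]
Suppose this holds and $P$ is not declared exact. Over the choice of $R$, the left side of \eqref{eq:succ} has mean at least $\lambda z'/24\ge8$, and its variance is at most its mean. By Chebyshev's inequality, \eqref{eq:succ} holds with probability at least $1/2$.
\end{proof}

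\section{An Upper Bound for \textsc{Chain Cover}}\label{sec:round}

\subsection{The Starting Linear Program}

The system $K$ contains the natural constraints
\[
\sum_{i\ni t}p_ix_i\ge D_t\quad\text{for all }t,\qquad x_i\ge x_{i'}\quad\text{if $i$ precedes $i'$ in a chain},
\]
the gates for the forms \eqref{eq:forms}, and one more family. Take a position $t$, an integer $c$ between $-1$ and the largest class, and a multiple $g$ of $2^c/N^2$ with $0\le g\le N2^{c+1}$. Call an item containing $t$ \emph{high} if its class exceeds $c$, and \emph{low} otherwise. Add the gates of a Boolean formula with output $v_{t,c,g}$, whose inputs are the high variables, and add one inequality:
\begin{equation}\label{eq:thr}
v_{t,c,g}=\one\Big[\sum_{i\text{ high}}p_ix_i<D_t-g\Big],\qquad
\sum_{i\text{ low}}p_ix_i\ge g\,v_{t,c,g}.
\end{equation}
A formula of size $N^{O(1)}$ can be constructed in polynomial time, because iterated addition and comparison of binary numbers are in uniform $\mathrm{NC}^1$~\cite{Vol}. Thus $K$ has size $N^{O(1)}$. Every feasible set extends to a $0/1$ solution of $K$, and no costs occur in $K$.

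\begin{theorem}\label{thm:cover}
There is $r=(B\eta^{-1}\log N)^{O(1)}$ such that for every $\pE\in\SA_r(K)$, with $x^*_i=\pE[x_i]$, some random feasible set $X$ satisfies
\[
\Pr[i\in X]\le x^*_i+6\eta\sum_{i'\text{ in the chain of }i}x^*_{i'}\qquad\text{for every item }i.
\]
\end{theorem}

\subsection{The Rounding}

A \emph{piece} is a chain together with a subinterval $[\alpha,\beta]$ of the positions that the chain covers. Its class is that of the chain. Its items are the items of the chain whose intervals lie within $[\alpha,\beta]$. To \emph{split} it at $u\in[\alpha,\beta]$ is to replace it by the pieces $[\alpha,u-1]$ and $[u+1,\beta]$, dropping empty intervals.

The rounding is recursive. A node has a set $T$ of positions, a collection of pieces, and a state. The items of its pieces are \emph{live}. The root has all positions, all chains and the given functional. A node distributes its positions and its pieces between two children. Both children start from its final state and proceed independently.

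Along the way, items are \emph{fixed} to values $y_i\in[0,1]$ that are nonincreasing along each chain. The operations below maintain the following invariant. If a chain has unfixed items, they are exactly the items of one piece, which is called \emph{open}. In that case all earlier items of the chain have value $1$ and all later ones have value $0$. A chain and all its items are \emph{reserved} if any of its items is marked anywhere in the recursion.

\paragraph{The operation $\Probe(J)$.}
Here $J$ is a \emph{block}, that is, a set of consecutive elements of $T$. Let $u=\min J$ and $u'=\max J$.
\begin{enumerate}
\item Call $\Settle$ on the live items that contain $u$ and have $e_i\ge u'$, ordered by decreasing size. Let $\sigma(J)$ be the class of the last item of the shortest loose prefix, or $-\infty$ if there is none.
\item Consider each open piece of class above $\sigma(J)$ that contains $[u,u']$ and has an item $i$ containing $u$. If $\bar x_i\ge1-\eta$, fix $i$ and its predecessors in the piece to $1$. Otherwise fix $i$ and its successors in the piece to $0$. Note that $i$ lies in an exact prefix.
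\item Split at $u$ every piece of class above $\sigma(J)$ that contains $[u,u']$.
\end{enumerate}
Put $\omega=\lceil\log(16N/\eta)\rceil$. The probe \emph{dominates} the classes $c\le\sigma(J)-\omega$ at the positions of $J$.

\paragraph{The operation $\Cut(u,c)$.}
Let $L^-$ consist of the live items of class $c$ with $a_i\le u\le e_i$, ordered by increasing $a_i$. Let $L^+$ consist of the live items of class $c$ containing $u$, ordered by decreasing $e_i$.
\begin{enumerate}
\item Call $\Settle$ on both lists. Then let $A=\{i:\bar x_i\ge1-\eta\}$ and $F=\emptyset$.
\item Consider each open piece of class $c$ that has an item $i$ containing $u$. If $i\in A$, fix $i$ and its predecessors in the piece to $1$. Otherwise fix the items of the piece that are in $A$ to $1$, and add its other items to $F$.
\item Call $\Est$ on both lists with reference $A$. Let $x'$ be the resulting values, and let $H=\{i\in F:x'_i\ge1-\eta\}$.
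\item Call $\Est$ again on both lists with reference $A$, and let $x''$ be the resulting values. Fix $y_i=(x_i'+1)/2$ for $i\in H$, and $y_i=(x_i'+x_i'')/2$ for $i\in F\setminus H$.
\item Split at $u$ every piece of class $c$ that contains $u$.
\end{enumerate}
For $t\le u$, let $P(t)$ be the prefix of $L^-$ with $a_i\le t$. For $t>u$, let $P(t)$ be the prefix of $L^+$ with $e_i\ge t$. In both cases $a_i\le t\le e_i$ for all $i\in P(t)$. The items of $F$ that contain $t$ form the \emph{group} of this cut at $t$. The group is exact or loose according to $P(t)$.

Each item $i$ of the group has a \emph{witness} in $P(t)\setminus A$, which is $i$ or a predecessor of $i$. For $t\le u$ the witness is $i$ itself, and for $t>u$ it is the item of the same piece that contains $u$. Different items of the group belong to different chains.

\paragraph{The recursion.}
A node with $|T|\le3$ is a leaf. For each $t\in T$ it calls $\Probe(\{t\})$, and then $\Cut(t,c)$ for all $c$ with $\sigma(\{t\})-\omega<c\le\sigma(\{t\})$. Afterwards the class of every piece containing $t$ is dominated at $t$. All other nodes use the next lemma.

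\begin{lemma}\label{lem:sep}
Let $|T|\ge4$. With $O(\log N)$ probes and $O(\log^2N)$ cuts we can partition $T$ into $T_{\rm in}$ and $T_{\rm out}$, each of size at least $\lfloor|T|/4\rfloor$, such that no piece contains both a position of $T_{\rm in}$ and a position of $T_{\rm out}$ at which its class is undominated.
\end{lemma}
\begin{proof}
We use only two facts. After $\Probe(J)$, no piece of class above $\sigma(J)$ contains $J$. After $\Cut(u,c)$, no piece of class $c$ contains $u$.

Divide $T$ into consecutive blocks $J_1,\dots,J_4$ of size at least $\lfloor|T|/4\rfloor$ and probe them. By symmetry assume $\sigma(J_2)\ge\sigma(J_3)$. Put $\theta=\sigma(J_3)$ and $\sigma'(J)=\max\{\sigma(J),\theta\}$.

Start from $E_0=J_3$. Halve the current block $E_k$, probe both halves, and let $E_{k+1}$ be the half with smaller $\sigma'$. In case of a tie take the half nearer to $J_2$. This ends in a singleton $\{u_3\}$. Call $\Cut(u_3,c)$ for every $c$ that lies in one of the windows $(\sigma'(E_k)-\omega,\sigma'(E_k)]$. If $\sigma(J_1)\le\theta$, do the same starting from $J_1$ to obtain $u_1$. Otherwise put $u_1=0$. Let $T_{\rm in}=\{t\in T:u_1<t<u_3\}$ and $T_{\rm out}=T\setminus T_{\rm in}$. These sets contain $J_2$ and $J_4$, respectively.

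Every $t\in T_{\rm in}$ lies in a probed block with $\sigma\ge\theta$. This is clear unless $t\in J_1$ and we descended in $J_1$. In that case $t$ lies in a discarded half nearer to $J_2$, and by the tie rule this half has $\sigma>\theta$.

Suppose that a piece of class $c$ contains $t\in T_{\rm in}$ and $t'\in T_{\rm out}$, and that $c$ is dominated at neither. Then $c>\theta-\omega$. The piece contains a point $u\in\{u_1,u_3\}$ between $t$ and $t'$, possibly $u=t'$. Let $(E_k)$ be the descent that ends in $\{u\}$. Since the piece contains $u$, its class lies in no window and is at most $\sigma(\{u\})$. Since $\sigma'(E_0)=\theta$, it follows that $c>\sigma'(E_0)$. Hence for some $k\ge1$,
\[
\sigma'(E_{k-1})<c\le\sigma'(E_k)-\omega .
\]
Both halves of $E_{k-1}$ then have $\sigma\ge c+\omega$, so $c$ is dominated on all of $E_{k-1}$. Thus $t$ and $t'$ lie outside $E_{k-1}$, on opposite sides of it. The piece therefore contains $E_{k-1}$, which contradicts $c>\sigma(E_{k-1})$.
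\end{proof}

The two children receive $T_{\rm in}$ and $T_{\rm out}$. A piece goes to the first child if it contains a position of $T_{\rm in}$ at which its class is undominated. Otherwise it goes to the second.

\begin{lemma}\label{lem:lists}
A path from the root to a leaf contains at most $\Lambda=O(\log^5N)$ rounds of $\Settle$ and makes few queries. All sets passed to $\Settle$ and $\Est$ are lists.
\end{lemma}
\begin{proof}
The depth is $O(\log N)$, so a path has $O(\log^3N)$ operations. This gives the bound on $\Lambda$, with an absolute constant.

Let $\Theta$ consist of $1$, $m$, the numbers $u-1,u,u+1$ for all endpoints $u$ of blocks probed on the path, and the numbers $2^c,2^{c+1}$ for all $c$ that are cut or equal some finite $\sigma(J)$ or $\sigma(J)-\omega$. Then $|\Theta|=O(\log^3N)$. Call two items similar if their numbers $p_i,a_i,b_i,s_i,e_i$ compare in the same way with every element of $\Theta$. There are few similarity classes, and each is a box.

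By induction along the path, two similar items are both live or both not live. If they are live, their pieces either begin at the starts of their chains or begin at the same element of $\Theta$, and likewise for the ends. Indeed, every split is decided by comparisons with $\Theta$. So is every assignment to a child, because the undominated positions of $T_{\rm in}$ form a union of intervals with endpoints in $\Theta$. Hence all the sets in question are unions of similarity classes. The bound on queries follows from Section~\ref{sec:sketch}.
\end{proof}

When the recursion is complete, give the value $0$ to all unfixed items. For each chain independently, draw a threshold uniformly from $(0,1]$. Let $X$ consist of the reserved items and of the items whose value $y_i$ is at least the threshold of their chain. Then $X$ meets every chain in a prefix.

\subsection{Proof of the Integrality Gap Bound for $\SA_r(K)$}

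\begin{lemma}\label{lem:feas}
For each position $t$, the probability that $X$ misses the demand $D_t$ is negligible.
\end{lemma}
\begin{proof}
Consider the following single procedure. It follows the recursion along the path to the leaf containing $t$. It then simulates the other nodes and the choice of $X$ with its own coins. This needs no queries, since the states at which the other branches start are known. Finally it calls $\First$ with reference $X$ on all items containing $t$, ordered by decreasing size. Let $\hat x$ be the values at the end.

The set $X$ has the same law as in the rounding. We use polynomially many locked properties at polynomially many moments of this procedure, so we may assume that all of them hold. Probes, cuts and groups below are those on the path, and all groups are taken at $t$.

\emph{Items outside loose groups.} We claim that an item $i$ that contains $t$ and is in no loose group satisfies
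\begin{equation}\label{eq:tri}
i\in X,\quad\text{or}\quad\hat x_i\le\delta,\quad\text{or}\quad\text{its class is dominated at }t .
\end{equation}
If $i$ is fixed to $1$ on the path, then $i\in X$. Suppose that it is fixed to $0$ by a probe or belongs to an exact group. Then $i$ or a predecessor lies in an exact prefix and had value below $1-\eta$ after that prefix was settled. Its entry in $A^P$ is therefore $0$, and $\hat x_i\le\delta$. Finally, suppose that $i$ is not fixed on the path. Then it stays live until its piece goes to a child not containing $t$, or until the leaf is finished. In both cases its class is dominated at $t$, by Lemma~\ref{lem:sep} and the rule for leaves.

\emph{Loose groups.} Let $G$ be a loose group of class $c$, whose prefix $P$ has number $z$. We use the notation $A,H,x',x''$ of its cut. When $A$ was defined, every $i\in P$ with $A_i\ne A_i^P$ had $|\bar x_i-A_i^P|\ge\eta$. So there are at most $z/\eta$ such items. Hence $x'$, $x''$ and $\hat x$ are all within $\ell_1$-distance $2z/\eta$ of $A$ on $P$.

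Multiplying $x_i$ by the variable of its witness does not change its value in any state. After this replacement, $2^{-c-1}\sum_{G}p_ix_i$ is a statistic on $P$ that is fixed before step~3 of the cut. Likewise $2^{-c-1}\sum_{G\setminus H}p_ix_i$ is a statistic that is fixed before step~4. Put $\beta_G=\zeta z2^c/\eta$. By Lemma~\ref{lem:est},
\[
\Big|\sum_{G}p_i(x'_i-\hat x_i)\Big|\le12\beta_G,\qquad
\Big|\sum_{G\setminus H}p_i(x''_i-\hat x_i)\Big|\le12\beta_G .
\]
The definition of $y$ then gives
\[
\sum_Gp_i(y_i-\hat x_i)\ge\frac12\sum_{G\cap H}p_i(1-\hat x_i)-12\beta_G .
\]
Given the outcome of the recursion, the variables $X_i$ with $i\in G$ are independent. Their mean is $1$ for reserved items and $y_i$ for the others. Using the witnesses again, $\sum_Gy_i\le2\sum_Gx'_i+\frac12\sum_Gx''_i\le5z/\eta$. By Bernstein's inequality, $\sum_Gp_iX_i$ is more than $2\beta_G$ below its mean with probability at most $e^{-\zeta^2z/11}$. This is negligible because $z\ge M$, so assume it does not happen. A reserved item adds $p_i(1-y_i)$ to the mean, and $1-y_i\ge\eta/2$ outside $H$. We conclude that
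\begin{equation}\label{eq:group}
\sum_Gp_i(X_i-\hat x_i)\ge\frac\eta2\sum_{i\in G\text{ reserved}}p_i(1-\hat x_i)-14\beta_G .
\end{equation}

\emph{The slack.} Suppose for now that the last call of $\First$ returns an item $i^*$, of class $c^*$. Define high and low items with respect to $t$ and $c^*$. Then $|\hat x_{i^*}-X_{i^*}|=1$, while $|\hat x_i-X_i|\le\delta$ for all high items. Let $W$ be the sum of $p_i(1-\hat x_i)$ over the low items that are reserved, or that are in $X$ and in no loose group.

Let $P$ be a loose prefix on the path, with number $z$, whose items all have class at least $c$ and satisfy $a_i\le t\le e_i$. The chain of a marked item $i\in P$ has an item $i'$ containing $t$. This item is reserved and $\hat x_{i'}\le\hat x_i$. Each $i'$ arises at most $B$ times, so these items have $\sum(1-\hat x_{i'})\ge\lambda z/(192B)\ge2$. The high ones among them contribute at most $N\delta\le1$. Therefore some of them are low, and
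\begin{equation}\label{eq:W}
W\ge\frac{\lambda z}{384B}\,2^c\ge2^c .
\end{equation}
This has three consequences.
\begin{enumerate}
\item Every loose group $G$ consists of low items, and $14\beta_G\le\eta W/(8\Lambda)$ by the choice of $\zeta$. There are at most $\Lambda$ groups.
\item If a probed block $J$ contains $t$, then $W\ge2^{\sigma(J)}$. So an item whose class is dominated at $t$ has size at most $2^{1-\omega}W\le\eta W/(8N)$.
\item $W\ge2^{c^*}$. If $i^*$ is in a loose group, this is \eqref{eq:W}. If it is in no loose group and $i^*\in X$, it contributes $p_{i^*}$ to $W$. Otherwise $\hat x_{i^*}=1$, so its class is dominated by \eqref{eq:tri}, and the previous point applies.
\end{enumerate}
Sum \eqref{eq:group} over the loose groups, and use \eqref{eq:tri} for the other low items. This gives
\begin{equation}\label{eq:surplus}
\sum_{i\text{ low}}p_i(X_i-\hat x_i)\ge\frac{\eta W}2-\frac{\eta W}8-\frac{\eta W}8-N\delta2^{c^*+1}\ge\frac\eta8\,2^{c^*}.
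\end{equation}

\emph{The contradiction.} Assume that $X$ misses $D_t$. Let $g$ be the largest multiple of $2^{c^*}/N^2$ that is at most $\sum_{i\text{ low}}p_iX_i$. The formula for $v_{t,c^*,g}$ evaluates to $1$ on $X$. A gate can differ from its value on $X$ only if one of its inputs does. By (P3) and induction over the formula, the final value of $v_{t,c^*,g}$ is at least $1-N^{O(1)}\delta$. The inequality in \eqref{eq:thr} now gives
\[
\sum_{i\text{ low}}p_i\hat x_i\ge\sum_{i\text{ low}}p_iX_i-\frac{2}{N^2}\,2^{c^*},
\]
which contradicts \eqref{eq:surplus} because $\eta\ge1/N$.

It remains to treat the case in which the last call returns $\infty$. Then $|\hat x_i-X_i|\le\delta$ for all items containing $t$. Take $c=-1$ and $g=1/(2N^2)$. There are no low items, so \eqref{eq:thr} forces $v_{t,c,g}=0$. If $X$ missed $D_t$, the formula would evaluate to $1$ on $X$ by integrality, and its final value would be positive as before.
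\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The nodes at which a given item $i$ is live form a path from the root. Following this path is a procedure, so $\bar x_i$ is a martingale along it. Consider step~2 of the operation that fixes $i$, if there is one. Given the history up to this step, the mean of $y_i$ is at most $\bar x_i/(1-\eta)$. Indeed, the value $1$ is substituted for a current value only when that value is at least $1-\eta$, and $x',x''$ are later values of the martingale. Optional stopping gives $\E[y_i]\le x_i^*/(1-\eta)$.

Item $i$ can be marked only while it is live, hence in at most $\Lambda$ rounds. By optional stopping again, it is marked with probability at most $\Lambda\lambda x_i^*=\eta x_i^*$. Therefore
\[
\Pr[i\in X]\le x_i^*+3\eta\sum_{i'\text{ in the chain of }i}x^*_{i'} .
\]
By Lemma~\ref{lem:feas}, $X$ is feasible except with negligible probability. Conditioning on feasibility multiplies the bound by at most $1+\eta$, which proves the theorem.
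\end{proof}

Taking $B=1$ and $\eta=\eps/6$ gives the following. We write $|I|$ for the encoding length of an instance $I$.

\begin{corollary}\label{cor:ufp}
For $0<\eps\le1$, every \textsc{UFP-cover} instance $I$ has a formulation of size $(|I|/\eps)^{O(1)}$ on which $(\eps^{-1}\log|I|)^{O(1)}$ Sherali-Adams or Lasserre levels have integrality gap at most $1+\eps$ for all nonnegative cost vectors.
\end{corollary}

\section{Application in Min-Sum Scheduling}

Let the processing times be positive integers with sum $P$. Let the functions $f_j$ be nondecreasing, with nonnegative integer values that can be evaluated in polynomial time. The length $|I|$ includes the binary lengths of all $p_j$ and $f_j(P)$.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ and let $I$ be an instance of $1||\sum f_j$. In time $2^{O(1/\eps)}|I|^{O(1)}$ one can construct a system $K$ and linear functions $z_1,\dots,z_n$ of its variables with the following properties, for some $r=2^{O(1/\eps)}\log^{O(1)}|I|$.
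\begin{enumerate}
\item Every schedule gives a $0/1$ solution of $K$ with $z_j\le f_j(C_j)$ for all $j$.
\item For every $\pE\in\SA_r(K)$ there is a random schedule with $\E[f_j(C_j)]\le(1+\eps)\,\pE[z_j]$ for all $j$.
\end{enumerate}
Consequently, level $r$ of the Sherali-Adams or Lasserre hierarchy has integrality gap at most $1+\eps$ for every objective $\sum_jw_jf_j$ with $w\ge0$. Moreover, some polyhedron $\mathcal Q$ with $\mathcal P\subseteq\mathcal Q\subseteq\frac1{1+\eps}\mathcal P$ has a linear extended formulation of size $\exp(2^{O(1/\eps)}\log^{O(1)}|I|)$.
\end{theorem}
\begin{proof}
We may assume that $1/\eps$ is an integer, and it suffices to prove the factor $1+O(\eps)$.

Round each positive value of $f_j$ down to a power of $1+\eps$. For every maximal interval $(\alpha,\beta]\subseteq(0,P]$ of completion times on which the rounded function is constant, create an item $i$ of size $p_j$. Let $F_i$ be its rounded cost. There are $O(|I|/\eps)$ items, and they can be found by binary search. The positions are the distinct left endpoints $\alpha$. Item $i$ contains the positions $t$ with $\alpha\le t<\beta$, and $D_t=P-t$. Let $F_i^-$ be the rounded cost of the preceding item of the job, or $0$ for its first item. Put
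\[
\pi_i=F_i-F_i^-,\qquad z_j=\sum_{i\text{ of job }j}\pi_ix_i .
\]

Let $B=\eps^{-2}$ and $\eta=\eps^23^{-1/\eps}/12$. Each offset $\theta\in\{0,\dots,B-1\}$ defines chains as follows. An item of cost zero is a chain by itself. The other items of a job, with $F_i=(1+\eps)^{k_i}$, are grouped by the value of $\lfloor(k_i+\theta)/B\rfloor$. Let $K$ be the union of the $B$ resulting systems from Section~\ref{sec:round}, which share the variables $x_i$.

Given a schedule, set $x_i=1$ if $C_j>\alpha$. The jobs that are unfinished at time $t$ have total size at least $P-t$, so this vector is feasible for every offset. Its value $z_j$ is the rounded cost of job $j$. This proves the first claim.

For the second claim, choose $\theta$ uniformly and let $X$ be the random set given by Theorem~\ref{thm:cover}. Since $D_0=P$, it contains the first item of every job. Let the due date $d_j$ be the right endpoint $\beta$ of the last item of job $j$ in $X$. For each integer $0\le t<P$, the demand at the last position not after $t$ gives $\sum_{j:d_j>t}p_j\ge P-t$. Equivalently, $\sum_{j:d_j\le t}p_j\le t$. Hence sequencing by due dates gives $C_j\le d_j$ for all $j$.

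Let $\pi_i^\theta=F_i$ if $i$ begins a chain, and $\pi_i^\theta=\pi_i$ otherwise. These numbers telescope along a prefix of a chain, so
\[
f_j(C_j)\le(1+\eps)\sum_{i\text{ of job }j}\pi_i^\theta X_i .
\]
If $F_i^-=0$, then $\pi^\theta_i=\pi_i$. If $F_i=(1+\eps)^kF_i^-$ with $F_i^->0$, then $\pi_i\ge k\eps F_i^-$, and $i$ begins a chain with probability at most $k\eps^2$. In both cases $\E_\theta[\pi_i^\theta]\le(1+\eps)\pi_i$. Furthermore, for any item $i'$ of a chain, the sum of $\pi_i^\theta$ over that chain is at most
\[
(1+\eps)^BF_{i'}\le3^{1/\eps}\cdot\frac2\eps\,\pi_{i'}=\frac{\eps}{6\eta}\,\pi_{i'} .
\]
Theorem~\ref{thm:cover} therefore gives $\E[f_j(C_j)]\le(1+\eps)(1+2\eps)\,\pE[z_j]$. Rescaling $\eps$ proves the second claim.

Finally, let $\mathcal Q$ consist of the vectors that are coordinatewise at least $(\pE[z_1],\dots,\pE[z_n])$ for some $\pE\in\SA_r(K)$. The two claims give the two inclusions, and $\SA_r(K)$ has size $|K|^{O(r)}$.
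\end{proof}

\end{document}
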